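# Reading Arbitrary Hole-Free Shapes Using Self-Assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that passive tiles can determine the exact shape of an unknown object, with no assumption on its feature size. Given one unmarked copy of any hole-free shape, a constant number of stages at temperature 2, using two RNAse enzymes and washes, produce any computable function of the shape and return the original intact. Consequently, every hole-free shape can be replicated exactly $k$ times in $O(1)$ stages with $O(\log k/\log\log k)$ tile types, and a class of hole-free shapes can be identified if and only if it is decidable. Identifying a single shape $X$ takes $\Theta(K(X)/\log K(X))$ tile types. We also prove that the second enzyme is necessary: with one enzyme, no constant number of stages can test whether two corridors in the input are equal.

## 1 Introduction

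Living systems do more than build structures. They also recognize structures that they did not build, and they copy them. Both tasks require information to pass from the geometry of an object into the molecules around it.

In algorithmic self-assembly [12, 10], the two tasks have been studied as *shape identification* and *shape replication*. Patitz and Summers [9] introduced identification in a model where an enzyme can dissolve RNA tiles. At temperature 4, with one or two enzymes, they identified squares and certain $x$-monotone shapes of feature size at least 5 or 6. They asked whether arbitrary hole-free shapes can be identified efficiently, and whether the temperature can be lowered.

Replication was introduced by Abel et al. [1], who used one enzyme. They made exactly $k$ copies of an input in $O(\log k)$ stages. They also made unboundedly many copies in $O(1)$ stages, provided that the feature size is logarithmic. Chalk et al. [4] replaced the enzyme with repulsive glues, for inputs with a marked corner and feature size at least 9. Hendricks, Patitz and Rogers [6] handled hole-free shapes at scale 2 using active, signal-passing tiles. Alseth, Hader and Patitz [2] obtained arbitrary shapes and arbitrary computable transformations. In their construction the input itself consists of active tiles and is taken apart as it is read.

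**Motivation:** An unknown object cannot be expected to have wide features or to help in its own inspection. The natural question is therefore how much passive tiles can learn about a passive object of arbitrary shape. The difficulty lies in narrow passages. A corridor of width one can hide any amount of information, yet only one glue fits across its mouth. A probe that fits a corridor also fits every extension of it, so a successful fit does not determine the shape either.

**Statement of Results:** In Section 3, we show that a constant number of stages suffice to read every hole-free shape and to output any computable function of it. This gives exact replication of all hole-free shapes in $O(1)$ stages with an optimal number of tile types. In Section 4, we show that the identifiable classes are exactly the decidable ones, and we determine the identification complexity of every hole-free shape. In Section 5, we prove that one enzyme is not enough. To our knowledge, these are the first constructions that read, identify or replicate all hole-free shapes with passive tiles.

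Our model allows a second enzyme, as in [9], and it allows tiles to be added in stages, as in [1]. It also allows small leftovers to be washed away. A similar removal of single tiles is considered in [5]. The results thus answer the questions of [9] in a staged model, not in the original formulation where all tile types are present from the start. Like the general constructions of [9], ours are non-planar. Their intermediate assemblies can be exponentially large, and we make no attempt to optimize constants.

## 2 Preliminaries and Notation

Section 7.1 reviews the two-handed Tile Assembly Model. The temperature is always 2, so a non-null glue is either *weak* (strength 1) or *strong* (strength 2). A *shape* is a finite, nonempty, connected subset of $\mathbb Z^2$, considered up to translation. It is *hole-free* if its complement is connected. We write $K(X)$ for the Kolmogorov complexity of $X$.

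### 2.1 Protocols in the RNAse Enzyme Model

Each tile type is made of DNA or of one of two kinds of RNA, called $A$ and $B$. A *state* is a finite multiset of supertiles, called its *members*. A *protocol* consists of a constant $c$ and a fixed list of *stages*, each of one of two kinds.

- **add($T$).** The tile types in $T$ are supplied without limit. The supertiles that can be built from them alone are the *reagents*, and each reagent is required to have at most $c$ tiles. A *step* combines two members, or a member and a reagent, into a new member. Steps occur in any order until none is possible. The stage ends with a *wash*, which removes the reagents and every member that has at most $c$ tiles and does not contain the input.
- **dissolve($M$)**, for $M\in\{A,B\}$. All tiles of material $M$ are deleted, and each member splits into its maximal stable parts. Steps between members then occur until none is possible.

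A *one-enzyme* protocol never dissolves $B$. All of our constructions use $c=7$.

### 2.2 Formulation of the Problems

As in [9], an input $X$ is given as a stable DNA supertile $\sigma_X$ of shape $X$ whose exposed faces all carry the same weak glue $\varepsilon$. The initial state is a single copy of $\sigma_X$. For every hole-free input and every order of steps, all stages must terminate and the final state must be as follows.

A protocol *computes* a function $f$ from hole-free shapes to finite multisets of shapes if the final state consists of $\sigma_X$ and of DNA supertiles whose shapes form $f(X)$.

The *border* of $X$ is the set of cells outside $X$ that touch $X$ along an edge or at a corner. A protocol *identifies* a class $\mathcal L$ of hole-free shapes if the final state is a single supertile, namely $\sigma_X$ with DNA tiles on exactly its border when $X\in\mathcal L$, and $\sigma_X$ alone otherwise. We require the border to be stably attached. Unlike [9], we do not require a bond at every contact.

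Two features of this setting are unavoidable. First, holes must be excluded. Only a single tile can enter a one-cell hole, so no protocol can tell where such a hole lies inside a solid square. Second, replication needs washes. A copy of a long line has only strong bonds and repeats a tile type, so its tile types would polymerize forever if they were all in unlimited supply at once.

## 3 Computing Functions of Hole-Free Shapes in $O(1)$ Stages

Our main result is the following theorem.

**Theorem 1.** *There is a constant $s$ with the following property. Let $\pi$ be a program for a total function $f$ from hole-free shapes to finite multisets of shapes. Then $f$ is computed by a protocol with $s$ stages and $O(|\pi|/\log|\pi|)$ tile types.*

The idea is to count first and to test for a fit afterwards. If $X$ fits in a cavity of the same area, then $X$ is exactly that cavity. This is analogous to the census technique of complexity theory [7].

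We measure the area by displacement. Filling the input out to its bounding box, a device also used in [1, 6, 2], lets us read its width $w$ and height $h$. We then dissolve the filling and release exactly $wh$ filler tiles. They fill the box again, and exactly $|X|$ of them are left over to be counted. Next we build an array with one mold for every hole-free shape of the measured width, height and area. The input fits in exactly one mold, and the position of that mold names the shape.

The molds and the outputs may have parts of width one, so we also need a way to print an arbitrary shape without scaling. We cut the picture into thin rungs and grow them on the output row of a Turing machine. One enzyme releases the rungs, which then assemble in the right order because their lengths differ. The rest of the picture grows from the rungs, and the other enzyme removes everything outside the picture. Making parts on a dissolvable scaffold is an idea from [5, 9].

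The proof is in Sections 7.2–7.5. Taking $f(X)$ to be $k$ copies of $X$ gives the following.

**Corollary 1.** *For every $k$, one protocol with $s$ stages and $O(\log k/\log\log k)$ tile types makes exactly $k$ copies of any hole-free input. For a fixed number of stages and fixed $c$, this number of tile types is optimal for almost all $k$.*

Any fixed computable operation, such as rotating the input, magnifying it or making $|X|$ copies of it, needs only $O(1)$ tile types.

## 4 Identification of Every Decidable Class of Shapes

Once the input has been read, we can print its border and let the input enter it.

**Theorem 2.** *A class of hole-free shapes is identified by some protocol if and only if it is decidable. If a program $\pi$ decides the class, then $s+1$ stages and $O(|\pi|/\log|\pi|)$ tile types suffice. For every hole-free $X$, the least number of tile types that identify $\{X\}$ in $s+1$ stages with $c=7$ is $\Theta(K(X)/\log K(X))$.*

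The lower bound is the standard information-theoretic one [10, 11]. Section 7.6 contains the proof.

## 5 One Enzyme Is Not Enough

We encode a binary word as a corridor of width one, using a $4\times2$ window of cells for each bit. The bit 0 is the path $(0,0),(1,0),(2,0),(3,0)$. The bit 1 is the path $(0,0),(1,0),(1,1),(2,1),(3,1),(3,0)$. Placing the windows side by side gives an induced path in the grid.

For $a,b\in\{0,1\}^k$, start with the rectangle with columns $0,\dots,4k$ and rows $0,\dots,6$. Remove the corridor of $a$ from rows 1–2 and the corridor of $b$ from rows 4–5, both starting in column 0. The result $X_{a,b}$ is a hole-free shape with two dead-end corridors.

**Theorem 3.** *No one-enzyme protocol identifies the decidable class $\{X_{a,b}: a\ne b\}$, whatever its number of stages, its tile types and its constant $c$.*

The same proof shows that Theorem 1 fails with one enzyme.

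The idea is as follows. With one enzyme, whatever survives a dissolve is made of DNA and can never be broken again. On a rejected input, only bounded pieces may therefore survive. We schedule the steps so that these pieces form very few kinds of probe, and we choose a stretch of corridor that none of the probes can span. Little information crosses that stretch, so two rejecting runs can be spliced into a rejecting run on an input that should be accepted. The splicing is in the spirit of the window movie lemma [8]. See Section 7.7.

## 6 Open Questions

Our array contains exponentially many molds. Can every hole-free shape be read in $O(1)$ stages using only polynomially many tiles? Does one enzyme suffice if large DNA waste is tolerated? Theorem 3 does not rule this out. It would also be interesting to read a mixture of different inputs in one pot, and to characterize the shapes that can be read when every supertile must reach its place by moving within the plane.

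## 7 Appendix

### 7.1 The Two-Handed Tile Assembly Model

A tile is a unit square that may be translated but not rotated, with one glue on each face. Two faces *can bond* if they point in opposite directions and carry the same non-null glue. They *bond* when they abut. A finite placement of tiles is *stable* if every cut crosses bonds of total strength at least 2. A *supertile* is a stable placement, up to translation. Two supertiles can *combine* if they can be placed without overlap so that the bonds between them have total strength at least 2. No collision-free path to that position is required.

Throughout, the input $X$ has width $w$, height $h$ and area $n$. Every use of a construction has its own new glues, apart from $\varepsilon$ and the glues that it explicitly shares with another construction.

### 7.2 Three Kinds of Growth

**Filling.** A *plain* tile has $\varepsilon$ on all four faces. Two single plain tiles cannot combine.

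**Lemma 1.** *Given enough plain tiles, $\sigma_X$ grows to exactly its bounding box.*

*Proof.* A plain tile attaches precisely at a vacant cell with at least two occupied neighbors. No cell outside the box ever qualifies. When growth stops, let $R$ be a maximal occupied rectangle. If some occupied cell lay outside $R$, then by connectivity one would be adjacent to a side of $R$. The whole line along that side would then be occupied, contradicting maximality. ∎

**Computation.** Call a tile set *feed-forward* if its non-null faces are divided into inputs and outputs so that:

- the inputs of each tile have total strength 2;
- whenever two of its faces can bond, one is an input and the other an output;
- no tile has two strong faces, and every strong output faces north or east.

**Lemma 2.** *Let $T$ be feed-forward. Suppose that no step is possible in the current state, and that all exposed faces that can bond with $T$ lie on one member and can bond only with inputs. Then add($T$) acts as if tiles attached to that member one at a time, each by all of its inputs.*

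*Proof.* Two single tiles can combine only through a strong bond. This gives a domino whose first tile has two weak inputs and whose second tile has none. A domino has no further strong face. It can share two edges with a tile or domino only if the latter is a parallel domino lying alongside it. In that case the two second tiles abut, and they cannot bond because neither has a free input. So all reagents are single tiles or dominoes, and the free inputs of each reagent lie on one tile and have total strength 2.

By induction, no attached tile has an exposed input. Hence a reagent can attach only through its free inputs, and it needs all of them. ∎

A supertile is a *tape displaying* a nonempty word $u$ if consecutive north faces of its highest row carry a strong start glue, the letters of $u$, and an end marker $\triangleleft$. The letters and the end marker are weak, and none of these glues is exposed elsewhere.

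**Lemma 3.** *Suppose that a $Q$-state Turing machine over a fixed alphabet computes from $u$ a word over a fixed set of new glues. In a state where no step is possible, one stage with $O(Q)$ tile types of material $B$ extends a tape displaying $u$ so that its highest row exposes that word to the north.*

*Proof.* We use the standard simulation [12, 10]. Normalize the machine so that it has a one-way tape with left marker $\triangleright$, moves at every step, and starts and halts on $\triangleright$. The start glue is $(q_0,\triangleright)$. Let $\gamma$ send each output symbol to the glue that it names, and all other symbols to the null glue. Use the following tiles and the mirror images of the first three. Bold glues are strong.

| Role | Inputs | Outputs |
|---|---|---|
| $\delta(q,a)=(q',b,\text{right})$ | S: $\boldsymbol{(q,a)}$ | N: $b$, W: $\leftarrow$, E: $(q',\rightarrow)$ |
| receive the head | W: $(q,\rightarrow)$, S: $a$ | N: $\boldsymbol{(q,a)}$, E: $\rightarrow$ |
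| copy | W: $\rightarrow$, S: $a$ | N: $a$, E: $\rightarrow$ |
| extend | W: $\rightarrow$, S: $\triangleleft$ | N: blank symbol, E: $\boldsymbol e$ |
| new end | W: $\boldsymbol e$ | N: $\triangleleft$ |
| halt | S: $\boldsymbol{(q_{\rm halt},\triangleright)}$ | E: $\Rightarrow$ |
| output | W: $\Rightarrow$, S: $a$ | N: $\gamma(a)$, E: $\Rightarrow$ |

This set is feed-forward, and the inputs determine the tile. Each row grows outward from the head and records one step of the machine. The end marker advances once per row, so the head never reaches it. The row after the halting configuration exposes the required word. ∎

**Growth of bounded depth.** A *plan* consists of finitely many *nodes*, each with a material and a *level* in $\{0,\dots,D\}$, where $D$ is a constant. A *link* joins a face of one node, the *parent*, to the opposite face of a node of higher level, the *child*. No face belongs to two links. Unlinked faces may carry *marks*, which are glues from a fixed finite set.

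The *signature* of a node records its level, material and marks. For each linked face it also records the level and material of the parent there, or the signature of the child there. By downward induction on the level, there are only $O(1)$ signatures.

Each signature that occurs defines a tile type. A link carries a strong glue whose label is the child's signature together with the child's face. Unlinked, unmarked faces are null. We assume that the level-0 tiles are already in place, and we add the tile types one level at a time, in increasing order. Dissolve stages may be interleaved.

**Lemma 4.** *Suppose that every node of positive level has a parent. Suppose also that, when its level is added, all of its parents are in place in one supertile around a vacant cell reserved for it. If the marks play no part, then each stage attaches exactly the nodes of its level. Moreover, link glues never bond two different members.*

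*Proof.* A link glue joins different levels, so the reagents are single tiles. A new tile can attach only at an exposed link glue of a parent, and that glue determines its type. This proves the first claim.

The child's side of a link is exposed on a member only after the parent has been dissolved, because splitting never breaks a strong bond. Every tile that carries this glue on the parent's side has the same level and material as that parent. All such tiles were therefore dissolved at the same time. ∎

### 7.3 Printing Arbitrary Shapes

A *crumb* is a supertile of at most 7 tiles that cannot bond with anything else present, then or later. Once free, it disappears in the next wash. A state is *ready with $u$* if:

- no step is possible and there is no $A$ tile;
- one member is a tape displaying $u$;
- the DNA tiles, taken by themselves, form $\sigma_X$ and crumbs.

A *blueprint* consists of an integer $\eta\ge1$, a finite set $P\subset\mathbb Z^2$ with no cell above row $\eta$, and marks on some faces of $P$ that do not abut $P$. Marks are allowed on east and west faces in rows $-1$, $0$ and $\eta$, and on north faces in row $\eta$. The mark $\varepsilon$ occurs only on east faces, and any two occurrences are at least $w$ columns apart. All other marks come from a fixed set of new glues, and no two marked faces can bond.

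A *pinhole* is a missing cell of $P$ whose eight neighbors are present.

**Lemma 5.** *Let $M\in\{B,\mathrm{DNA}\}$, and let a $Q$-state machine compute a blueprint from $u$. Then $O(1)$ stages with $O(Q)$ tile types turn any state ready with $u$ into $\sigma_X$ together with one supertile for each component of $P$. These supertiles carry the marks, and their other exposed faces cannot bond with anything.*

*If $M=\mathrm{DNA}$, they are made of DNA and have exactly the prescribed shapes. If $M=B$, they have these shapes up to pinholes, they contain no $A$ tile, and their DNA tiles form crumbs.*

*Proof.* Translate $P$ horizontally into columns $1,\dots,4N-1$ for some $N\geq 1$. We describe a plan and then carry it out.

**Bands and anchors.** Partition the rows into *bands*. One band consists of rows $-4,\dots,(\eta\bmod4)$, and all others have four rows. Then $\eta$ is the top row of a band, and none of the rows $-1,0,\eta$ is among the lowest three rows of a band. Number the bands $1,\dots,g$ upward, starting with one that lies wholly below $P$ and ending at row $\eta$.

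*Core $j$* of a band is the $3\times3$ square in its lowest three rows and in columns $4j+1,4j+2,4j+3$. In each core choose an *anchor*: a cell outside $P$ if there is one, and the center otherwise. If $M=B$, first delete from $P$ the center of every core contained in $P$. This creates only pinholes, disconnects nothing, and ensures that every anchor lies outside $P$.

**Rungs.** *Rung $i$* consists of the following cells of band $i$:

- for $0\le j<N+i$, the row of core $j$ that contains its anchor;
- for $0<j<N+i$, the shortest segment of column $4j$ that joins the rows chosen on its two sides;
- all cells in columns $0$, $4(N+i-1)$ and $4(N+i)$.

Within columns $1,\dots,4N-1$, a rung is an induced path that meets every column. There it has at most 7 cells between consecutive anchors, and it touches no other rung. No rung cell carries a mark of the blueprint.

A rung cell is made of DNA if it lies in $P$, and of $A$ otherwise. Put a weak mark $L$ on the top and bottom faces of column 0. Put a weak mark $R$ on the bottom face of column $4(N+i-1)$ and on the top face of column $4(N+i)$.

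The rungs will grow side by side, with gaps between them, on a row of $B$ tiles of level 0. Join the south face of each anchor to this row by a vertical chain of links through at most two $B$ nodes, of levels 1 and 2.

Let $p(x,y)=(x+y)\bmod2$. A rung cell $v$ at distance $\delta$ along the rung from the nearest anchor gets level $3+2\delta+p(v)$. These levels are bounded by a constant $D_1$. Adjacent cells of a rung have different levels, and we link every such pair. Each cell other than an anchor has a parent one step closer to an anchor.

**The remaining cells.** Now regard the rungs as lying in their bands. Add a node for every other cell of columns $1,\dots,4N-1$ that lies above rung 1 and not above row $\eta$. Its material is $M$ if it lies in $P$, and $A$ otherwise.

Such a cell $v$ is at distance $\delta\le10$ above the nearest rung cell below it. Give it level $D_1+2\delta+p(v)$. Link it to all adjacent rung cells and added nodes, except across marked faces and across the south faces of anchors. Its southern neighbor is always one of its parents.

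**The stages.**

1. Use Lemma 3 to compute the plan and to expose the link glues of the level-0 row.
2. Add levels $1,\dots,D_1$. The rungs grow on that row.
3. Dissolve $B$.
4. Add the remaining levels.
5. Dissolve $A$.

In part 2, no new tile has more than one mark, and that mark is weak. So Lemma 4 applies.

Part 3 leaves $\sigma_X$, crumbs, and one copy of each rung. Each rung is stable because its links are strong. By Lemma 4, rungs can interact only through $L$ and $R$.

Consider two stacks of consecutive rungs. If a top mark of one bonds with a bottom mark of the other, then the second lies wholly above the first. To combine, they must therefore bond at both $L$ and $R$. The top marks of rung $i$ are $4(N+i)$ columns apart, and this equals the spacing of the bottom marks only for rung $i+1$. Hence the rungs form a single stack in their planned positions.

In part 4, the only new mark that can bond with anything present is $\varepsilon$. A single tile has at most one such mark, and $\sigma_X$, having width $w$, cannot reach two of them. So Lemma 4 applies again, and $\sigma_X$ remains free.

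Part 5 leaves exactly the cells of $P$. Adjacent cells of $P$ are linked, except below an anchor that lies in $P$. Such an anchor is the center of a core contained in $P$, so links go around the missing one. Thus each component of $P$ is one stable supertile. By Lemma 4, the exposed link glues are inert.

Finally, if $M=B$, the DNA tiles are rung cells and the anchors are not among them. They form paths of at most 7 tiles that carry only link glues and null glues, so they form crumbs. ∎

### 7.4 Arrays of Molds

Let $Y_1,\dots,Y_k$ be hole-free shapes of a common height $\eta$, where $k=0$ is allowed, and let $u$ be a word. Place the shapes in rows $0,\dots,\eta-1$, with $w$ empty columns between consecutive bounding boxes.

The *foot* of $Y_j$ is the leftmost cell of its bottom row, and its *latch cell* is the cell below the foot. Its *chimney* is the cell above the leftmost cell of its top row. Take a rectangle in rows $-2,\dots,\eta$ that contains all of these, with margins of $|u|+2$ columns. Obtain $P$ by removing the shapes, the latch cells and the chimneys.

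The set $P$ is connected. Outside the bounding boxes, every cell of $P$ reaches row $-2$, going through a full column if necessary. A cell of $P$ inside the box of $Y_j$ has a path out of the box that avoids $Y_j$, because $Y_j$ is hole-free. This path does not exit through the latch cell or the chimney, whose neighbors in the box belong to $Y_j$.

Mark $P$ as follows:

- the west wall of each foot carries $\varepsilon$;
- the west wall of each latch cell carries a strong glue $\ell$;
- the west and east walls of each chimney carry weak glues $d$ and $d'$;
- the north faces of row $\eta$ carry a start glue, then $u$, then padding letters, and finally $\triangleleft$.

This is a blueprint. Printing it with $M=B$ gives an *array* with one *mold* for each $Y_j$. A *latch* is a tile with $\ell$ on its west face and $\varepsilon$ on its north face. Adding latches places one under every foot.

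**Lemma 6.** *Suppose that every mold is empty or is exactly filled by a supertile that exposes only $\varepsilon$. Let $Z$ be a supertile of width at most $w$ that exposes only $\varepsilon$.*

*(a) If the molds are empty and have no latches, then $Z$ cannot combine with the array.*

*(b) If $Z$ has height $\eta$, then it can combine with the array exactly by lying inside an empty, latched mold and covering its foot.*

*(c) If every $Y_j$ is a single cell and $Z$ is a rectangle of width at least 2, then $Z$ cannot combine with the array.*

*Proof.* We may assume that filled molds are latched, as they always are in our uses. The exposed $\varepsilon$ faces of the array then abut the feet of empty molds and the chimneys of filled ones. A foot has two such faces if it is latched, and one otherwise. A chimney has one. Since $Z$ cannot reach two molds, it can combine only by covering a latched foot. This proves (a).

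In (b), $Z$ covers a cell in row 0 and has height $\eta$, so it does not reach the chimney in row $\eta$. Every other neighbor of the cavity is occupied. As $Z$ is connected, it lies inside the cavity. Conversely, such a placement forms two bonds.

In (c), the cells east and west of a foot are both occupied, so $Z$ cannot cover the foot. ∎

To *read* an array, we use two stages, each adding one $B$ tile type. The first tile has $d$ on its west face, $\varepsilon$ on its south face and the letter $+$ on its north face. It enters exactly the chimneys of the filled molds. The second has $d$ on its west face, $d'$ on its east face and the letter $-$ on its north face. It enters all remaining chimneys. The array is now a tape that displays $u$ and shows which molds are filled.

### 7.5 Proof of Theorem 1

**Measuring the bounding box.** Add plain $B$ tiles. By Lemma 1, the input grows to a rectangle, which we place at $[1,w]\times[1,h]$.

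In the next two stages, add two L-shaped trominoes of $B$ tiles, each held together by two private strong glues. These are corner gadgets as in [9]. Each has $\varepsilon$ on the two faces that abut its missing cell. It can therefore attach only when complete, and only at the matching corner of the rectangle.

- The first occupies $(0,h),(0,h+1),(1,h+1)$. Its last tile exposes a start glue to the north and a weak glue $\mathsf t$ to the east.
- The second occupies $(w,0),(w+1,0),(w+1,1)$. Its last tile exposes a weak glue $\mathsf a$ to the north and a strong glue $\mathsf e$ to the east.

Now add the following feed-forward set of $B$ tiles, written as (west, south) $\to$ (east, north). A dash is the null glue, and only $\mathsf e$ is strong.

$$(\varepsilon,\mathsf a)\to(\mathsf r,\mathsf a),\qquad(\mathsf r,\mathsf b)\to(\mathsf r,\mathsf b),\qquad(\mathsf r,\mathsf z)\to(\mathsf e,\mathsf b),\qquad(\mathsf e,-)\to(-,\mathsf z),$$

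$$(\mathsf t,\varepsilon)\to(\mathsf t,1),\qquad(\mathsf t,\mathsf a)\to(\mathsf t,0),\qquad(\mathsf t,\mathsf b)\to(\mathsf t,0),\qquad(\mathsf t,\mathsf z)\to(-,\triangleleft).$$

By Lemma 2 and induction on $y\le h$, the part of row $y$ east of the rectangle has north glues $\mathsf a\,\mathsf b^{y-1}\mathsf z$. Row $h+1$ then displays $1^{w-1}0^h$. The state is ready with this word.

**Measuring the area.** Print an array whose word $u$ encodes $(w,h)$ and which has $wh$ one-cell molds. If $w=1$, print it with no molds instead. In that case $n=h$ is already known, and no plain tile attaches in what follows. For $w\ge2$, the following stages act as described.

1. Add plain $A$ tiles. They fill the bounding box of the input. None attaches to the array, by Lemma 6(a).
2. Add latches of material $A$. The filled input cannot enter a mold, by Lemma 6(c).
3. Add plain $B$ tiles. Exactly one enters each mold, by Lemma 6(b). The wash removes all others.
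4. Dissolve $A$. The input is bare again. Each of the $wh$ plain tiles has lost its latch, is held by only one weak bond, and comes free. By Lemma 6(a), nothing can attach to the array. By Lemma 1, exactly $wh-n$ of the plain tiles fill the bounding box of the input. The other $n$ remain free, since a dissolve stage has no wash.
5. Add latches of material $B$. By Lemma 6(b) and (c), the $n$ free tiles enter $n$ different molds, and the filled input enters none.
6. Read the array. Exactly $n$ chimneys show $+$.

The state is now ready with a word that determines $w$, $h$ and $n$.

**Recognizing the shape.** Print an array whose word $u$ encodes $(w,h,n)$. Its molds are all the hole-free shapes of width $w$, height $h$ and area $n$, each listed once in a fixed computable order. Printing leaves the input bare.

Add latches of material $B$. By Lemma 6(b), the input can enter the mold of $X$. It can enter the mold of $Y_j$ only if a translate of $X$ is contained in $Y_j$. The areas are equal, so this forces $Y_j=X$. The stage therefore ends with the input in its own mold.

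Read the array. The state is ready with a word that contains $(w,h,n)$ and the index of $X$ in the list. This word determines $X$ computably.

**Producing the output.** Apply Lemma 5 with $M=\mathrm{DNA}$. The machine recovers $X$, runs $\pi$ on it, and lays out the shapes of $f(X)$ as the components of an unmarked blueprint. The final state consists of $\sigma_X$ and these shapes.

The number of stages is an absolute constant $s$, and only the last machine depends on $f$. Chaitin [3] proved that, over a fixed tape alphabet, every $p$-bit word is written by some Turing machine with $O(p/\log p)$ states. The last machine can thus write $\pi$ using $O(|\pi|/\log|\pi|)$ states and do everything else using $O(1)$ more. This gives the stated number of tile types. ∎

### 7.6 Proofs of Theorem 2 and Corollary 1

**Construction.** Let $\pi$ decide $\mathcal L$. Change only the last blueprint in the proof of Theorem 1. If $X\notin\mathcal L$, let it be empty. If $X\in\mathcal L$, place $X$ in rows $0,\dots,h-1$, and let $P$ be its border minus its latch cell. Mark the west wall of the foot with $\varepsilon$ and the west wall of the latch cell with $\ell$.

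This set $P$ is connected. Since $X$ and its complement are both connected, the outline of $X$ is a simple closed curve. Follow the curve, listing the outside cell at each edge and the diagonal cell at each convex corner. This gives a closed walk through all border cells. The latch cell lies below the bottom row of $X$ and occurs only once in the walk, so deleting it leaves a connected set.

After printing, add a DNA latch in one more stage. If $X\notin\mathcal L$, the latch is washed away and $\sigma_X$ is left alone. Otherwise the latch completes the border, which now has two $\varepsilon$ faces, both abutting the foot. The input can combine with the border only by covering the foot. Being connected, it must then lie inside the border, and so it lies exactly in its own place. Thus the protocol identifies $\mathcal L$.

**Converse and lower bounds.** States and sets of reagents are finite, and every stage terminates. A run can therefore be simulated, so every identified class is decidable.

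For a fixed number of stages and fixed $c$, a protocol with $t$ tile types has a description of $O(t\log t)$ bits. If it identifies $\{X\}$, we can recover $X$ by simulating it on all hole-free shapes in turn. Hence $K(X)=O(t\log t)$, which gives $t=\Omega(K(X)/\log K(X))$. The matching upper bound follows by deciding $\{X\}$ with a program of length $K(X)+O(1)$.

Similarly, if a protocol makes $k$ copies of its input, one simulation recovers $k$. So $K(k)=O(t\log t)$, while $K(k)\ge\frac12\log k$ for a set of $k$ of density one. The upper bound in Corollary 1 is Theorem 1 with $|\pi|=O(\log k)$. ∎

### 7.7 Proof of Theorem 3

Suppose that a one-enzyme protocol identifies the class, and let $S$ be its number of stages. Its $B$ tiles are never dissolved, so we treat them as DNA. Hidden constants may depend on the protocol.

Let $k$ be large, let $m=7(4k+1)$, and let $\lambda=\lceil\sqrt k\,\rceil$. Call a member *small* if it has at most $m$ tiles and does not contain the input, and *large* otherwise. Each corridor has fewer than $m$ cells.

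Every run on $X_{a,a}$ ends with the bare input alone. A stable DNA supertile can never be split, and it cannot be washed away if it contains the input or has more than $c$ tiles. Therefore:

$(\ast)$ *In a run on $X_{a,a}$, every splitting leaves only the bare input and parts of at most $c$ tiles.*

**A schedule with few kinds of small members.** For each $a\in\{0,1\}^k$ we fix one run on $X_{a,a}$. In each stage, *phase 1* performs steps that involve only small members and reagents, until none is possible. *Phase 2* finishes the stage in any order. Each step of phase 2 involves a large member, so it creates no small member.

For phase 1, keep the small members in numbered *slots*, each holding copies of one supertile. There are no small members before the first splitting. After each splitting we start afresh, with $O(1)$ slots by $(\ast)$. The *status* of a slot is its number of copies, capped at 2.

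Choose a possible combination by a fixed rule that sees only the stage, the supertiles in the slots and their statuses. Perform it in bulk, as follows.

- If it joins a slot with a reagent, convert all copies in that slot.
- If it joins two slots, repeat it until one runs out. Put the products in that slot, or in the first if both run out.
- If it joins a slot with itself, pair up the copies and keep the products in that slot. Move the odd copy, if there is one, to a new slot.

Large products leave the slots. A *block* is a reagent, or a supertile that occurs in a slot or as a phase 1 product in one of the fixed runs. Every block has at most $2m$ tiles.

**Claim 1.** *There are $O(\log m)$ slots at any time, and there are $2^{O(\log^3m)}$ blocks in total.*

*Proof.* Consider the period between one splitting and the next. Within a slot, the number of copies never increases and the size of the supertile never decreases. Only the original slots can hold two copies. Pairing a slot with itself doubles its size, so only $O(\log m)$ new slots are created. Every bulk operation increases the size in some slot, so there are $O(m\log m)$ operations.

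We can replay these operations from the initial slots if we are told of three kinds of event:

1. the creation of a slot;
2. a change of status, including one caused by phase 2 or a wash;
3. an operation on two slots whose products go to the slot with the smaller supertile, counting ties.

Each slot has at most two events of the second kind. An event of the third kind at least doubles the size in the receiving slot, so each slot has $O(\log m)$ of them. In total there are $O(\log^2m)$ events, each described by $O(\log m)$ bits. A block is determined by such a replay and an index into it. ∎

**A corridor that probes cannot span.** A supertile *spells* $z\in\{0,1\}^\lambda$ if, in some $4\lambda\times2$ window, it occupies exactly the corridor of $z$. A block spells at most $2m$ words. By Claim 1, for large $k$ some word $z$ is spelled by no block. So a block placed without overlapping the input never covers a whole copy of the corridor of $z$.

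From now on, we consider only words of length $k$ that begin with $z^{S+2}$.

**Claim 2.** *Let $\beta$ be a large member of a fixed run that does not contain the input. If $\beta$ is placed without overlapping $X_{a,b}$, it does not cover the first $S+1$ copies of $z$ in the lower corridor.*

*Proof.* By $(\ast)$, $\beta$ was built after the latest splitting. It is therefore a disjoint union of blocks, each of which either became large in phase 1 or was attached to a large member in phase 2.

The supertile $\beta$ is connected and too big to fit in the corridor, so it covers an initial segment of it. Its blocks cut this segment into intervals. The first block covers the mouth. Every later block lies wholly inside the corridor, so it is small and was attached in phase 2. The large member that it joined extended outside the corridor. Hence these blocks were attached in order, from the mouth inward, each by a single strong bond to its predecessor.

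Suppose that two consecutive ones were attached in the same stage. Both were available when phase 1 ended, and they can combine with each other. So both must be reagents, and their union is a reagent as well. It follows that the pieces attached in any one stage form a single block.

The segment is thus covered by at most $S+1$ blocks, with at most $S$ breaks between them. If it contained $S+1$ copies of $z$, one of them would lie within a single block, which is impossible. ∎

**Records.** In the lower corridor, call copy number $S+2$ of $z$ the *buffer*, and let $q$ be its last cell. Let $F$ consist of $q$ and all later cells of that corridor. A step is *inner* if it attaches something to the input-containing member and covers a cell of $F$. All other steps are *outer*.

By Claim 2, a supertile whose attachment meets the buffer or $F$ is a small member or a reagent. It is therefore a block and cannot cover the whole buffer. This has two consequences.

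- An inner step lies strictly beyond the first cell of the buffer. Its validity depends only on the buffer, on $F$, and on their walls.
- The validity of an outer step does not depend on the corridor beyond $q$ or on the tiles there.

The *record* of the fixed run on $X_{a,a}$ lists the following for each stage:

1. in order, the blocks whose attachment meets the buffer, with their positions;
2. the multiset of small members consumed by inner steps;
3. the set of small supertiles present at the end of the stage, before any wash;
4. for a dissolve stage, the multiset of released parts that meet $F$;
5. for a dissolve stage, whether a path of bonds through DNA tiles of $F$ joins the tile at $q$ to the input.

Item 1 has $O(\lambda)$ entries. Items 2 and 3 involve $O(\log m)$ kinds of block, and item 4 involves $O(1)$ kinds. All listed multiplicities are at most $m$. By Claim 1, there are $2^{O(\sqrt k\log^3k)}$ possible records. There are $2^{k-(S+2)\lambda}$ words under consideration. So for large $k$, two words $a\ne b$ have the same record. Call their runs $\rho_a$ and $\rho_b$.

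**Splicing.** We construct a run on $X_{a,b}$ from the outer steps of $\rho_b$ and the inner steps of $\rho_a$. We maintain two properties between stages:

- the input-containing member agrees with $\rho_a$ on the buffer and $F$, and with $\rho_b$ everywhere except beyond $q$;
- all other members are as in $\rho_b$.

First consider the splitting at the start of a dissolve stage. Delete the RNA and contract the input to a single vertex $x$ of the bond graph. By $(\ast)$, neither original graph has a cycle through $x$.

A cycle through $x$ in the spliced graph would have to use a tile beyond $q$ and a tile before the buffer or outside the corridor. It would consist of two paths from $q$ to $x$, one through $F$ and one that avoids the cells beyond $q$. The first path exists in $\rho_a$, so by item 5 a path of the same kind exists in $\rho_b$. The second path also exists in $\rho_b$. Together they give a cycle through $x$ in $\rho_b$, a contradiction. All bonds to the input are weak, so the input is released bare.

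The released parts in the corridor are its maximal strongly bonded runs of DNA tiles. Those that meet $F$ are as in $\rho_a$, and all other parts are as in $\rho_b$. By item 4, the multiset of all released parts is the same as in $\rho_b$.

Now consider the steps of any stage. Perform phase 1 as in $\rho_b$. In phase 2, merge the outer steps of $\rho_b$ with the inner steps of $\rho_a$. Keep each sequence in its own order, and keep every step in its original place relative to the attachments that meet the buffer. This is possible because both runs have the same list in item 1.

Each step then has the same surroundings as in its original run. By item 2, the total consumption of small members is the same as in $\rho_b$. Phase 2 creates no small members, so every piece is available when it is needed.

At the end of the stage, no further step is possible. An outer step would also be possible in $\rho_b$. An inner step would use a reagent or a small member, by Claim 2. By item 3, it would then also be possible in $\rho_a$. The wash acts as in $\rho_b$, so both properties are maintained.

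Both $\rho_a$ and $\rho_b$ end with the bare input alone, and hence so does the spliced run on $X_{a,b}$. Since $a\ne b$, this contradicts the assumption that the protocol identifies the class. ∎
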